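\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\gir}{gir}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\MH}{MH}
\DeclareMathOperator{\rk}{rk}

\title{Girth and magnitude homology: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Asao, Hiraoka, and Kanazawa proved that large local girth forces the magnitude homology of a graph to vanish near the diagonal, and they found a phase transition for the diagonality of random graphs. We prove their vanishing theorem by one induction on homology cycles, using only the definition of the boundary map. Their non-vanishing theorem is obtained from an explicit cocycle modulo two. We then derive the phase transition from cycle counts alone. This derivation also covers the critical value $p=n^{-1}$ and extends the non-diagonal range from $p=o(n^{-3/4})$ to $p=o(n^{-2/3})$.
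\end{abstract}

\section{Introduction}

The \textit{magnitude homology} $\MH_{k,\ell}(G)$ of a graph $G$ was defined by Hepworth--Willerton~\cite{HW} in order to categorify Leinster's \textit{magnitude}~\cite{L}. A graph is \textit{diagonal} if these groups vanish for $k\neq\ell$. Trees and joins are diagonal~\cite{HW}, whereas cycle graphs of length at least five are not~\cite{Gu}. Asao--Hiraoka--Kanazawa~\cite{AHK} showed that the girth controls the groups close to the diagonal, and applied this to random graphs. The purpose of this article is to give short, elementary proofs of their results. Theorem numbers in~\cite{AHK} and~\cite{HW} refer to the arXiv versions.

We begin with the deterministic statements. For a vertex $x$ and an edge $e$, the \textit{local girths} $\gir_x(G)$ and $\gir_e(G)$ are the least lengths of a cycle through $x$ and through $e$, respectively, with the value $\infty$ if there is no such cycle. The \textit{girth} is $\gir(G)=\min_x\gir_x(G)$. We write $\MH^x_{k,\ell}(G)$ for the summand of $\MH_{k,\ell}(G)$ with starting point $x$. The main theorem is the following.

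\begin{thm}[{\cite[Theorem~1.3]{AHK}}]\label{thm:vanish}
Let $x$ be a vertex of a graph $G$, and suppose that $\gir_x(G)\ge2i+5$ for an integer $i\ge0$. Then, for every $\ell\ge1$,
\[
\MH^x_{\ell,\ell}(G)\cong\Z^{\deg x}
\qquad\text{and}\qquad
\MH^x_{\ell-j,\ell}(G)=0\quad(1\le j\le i).
\]
\end{thm}

Summing over $x$ gives the global version.

\begin{cor}\label{cor:global}
If $\gir(G)\ge2i+5$ and $\ell\ge1$, then $\MH_{\ell,\ell}(G)\cong\Z^{2\#E(G)}$ and $\MH_{\ell-j,\ell}(G)=0$ for $1\le j\le i$. In particular, forests are diagonal.
\end{cor}

The next theorem shows that the range of $j$ cannot be enlarged.

\begin{thm}[{\cite[Theorem~1.5]{AHK}}]\label{thm:nonvanish}
Suppose that an edge $e$ of $G$ has finite local girth $g=\gir_e(G)\ge5$. Then $\MH_{2,\lceil g/2\rceil}(G)\neq0$, so that $G$ is not diagonal.
\end{thm}

The proof of Theorem~\ref{thm:vanish} in~\cite{AHK} applies algebraic Morse theory~\cite{Sk} to two successive matchings, modelled on those of Gu~\cite{Gu}, and takes thirteen lemmas. Our proof rests on the observation that it suffices to simplify homology cycles, rather than the whole complex. Suppose that every term of a homology cycle goes back and forth along an edge for its first $m$ steps. The cycle condition and the girth then force every geodesic for the next step to begin by going back along that edge, and adding a boundary replaces $m$ by $m+1$. There is no matching, no acyclicity to verify, no reduced differential to compute, and no separate treatment of the diagonal.

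Some ingredients have appeared before. Inserting a vertex after a back-and-forth segment is also the move behind the matchings in~\cite{AHK}. The diagonal part of Corollary~\ref{cor:global} is due also to Sazdanovic--Summers~\cite[Theorem~4.3]{SS}, and Step~1 of Proposition~\ref{prop:key} is an off-diagonal form of their kernel computation. Asao--Wakatsuki~\cite{AW} determined the magnitude homology of geodetic spaces by minimal projective resolutions; the graphs in Theorem~\ref{thm:vanish} need not be geodetic. The recent work of Misawa--Nishimura--Saito--Tanaka~\cite{MNST} is close to ours in that it also treats tuples one step at a time from the front. It proves diagonality by chain homotopy equivalences and long exact sequences, assuming that the whole vertex set is suitably partitioned according to the first steps of geodesics. Concerning Theorem~\ref{thm:nonvanish}, Ivanov--Mukoseev~\cite[Proposition~4.23]{IM} reproved the girth obstruction to diagonality through a description of $\MH_{2,*}$ obtained from a Gruenberg formula. We use the same homology cycles as~\cite{AHK}, and detect them by counting passages through $e$ modulo two.

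We turn to the stochastic statements. Let $G_{n,p}$ be the Erd\H os--R\'enyi graph, in which each pair among $n$ vertices is an edge independently with probability $p$. An event holds \textit{asymptotically almost surely} (a.a.s.) if its probability tends to one as $n\to\infty$.

\begin{thm}\label{thm:phase}
The diagonality of $G_{n,p}$ behaves as follows.
\begin{enumerate}
\item[(1)] If $np\to0$, then $G_{n,p}$ is a.a.s.\ diagonal.
\item[(2)] If $p=c/n$ with $c>0$ fixed, then
\[
\lim_{n\to\infty}\P(G_{n,p}\text{ is diagonal})=
\begin{cases}
\sqrt{1-c}\,\exp\bigl(\frac c2+\frac{c^2}4+\frac{c^3}6+\frac{c^4}8\bigr),&c<1,\\
0,&c\ge1.
\end{cases}
\]
\item[(3)] If $np\to\infty$ and $p=o(n^{-2/3})$, then $G_{n,p}$ is a.a.s.\ non-diagonal.
\end{enumerate}
\end{thm}

This contains \cite[Theorem~1.7]{AHK}, where $c\neq1$ in (2) and $p=o(n^{-3/4})$ in (3). The proof there uses estimates for the number of components and for the number of vertices in tree components; we need neither. For completeness we also include the law of large numbers, whose deduction from Theorem~\ref{thm:vanish} is essentially that of~\cite{AHK}.

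\begin{thm}[{\cite[Theorem~1.9]{AHK}}]\label{thm:lln}
Fix $k,\ell\ge1$ and $c>0$. Then $n^{-1}\rk\MH_{k,\ell}(G_{n,c/n})$ converges to $c\delta_{k,\ell}$ in $L^1$, and hence in mean and in probability. Here $\delta_{k,\ell}$ is the Kronecker delta.
\end{thm}

The remaining theorem of~\cite{AHK}, on dense random graphs, is a direct application of Gu's theorem on pawful graphs, and we do not revisit it.

Section~\ref{sec:notation} fixes notation. Theorems~\ref{thm:vanish} and~\ref{thm:nonvanish} are proved in Section~\ref{sec:girth}, which uses no outside results. Theorems~\ref{thm:phase} and~\ref{thm:lln} are proved in Section~\ref{sec:random}.

\section{Notation for graphs and magnitude homology}\label{sec:notation}

\subsection{Graphs}

All graphs are finite, simple, and undirected. A \textit{walk} is a sequence of vertices in which consecutive entries are adjacent, and a \textit{geodesic} is a shortest walk between its endpoints. We write $d(u,v)$ for the length of a geodesic from $u$ to $v$, or $\infty$ if there is none. The girth hypotheses enter through the following standard fact.

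\begin{lem}\label{lem:odd}
A closed walk that traverses an edge $e$ an odd number of times has length at least $\gir_e(G)$.
\end{lem}

\begin{proof}
The edges traversed an odd number of times form a subgraph with all degrees even. This subgraph is a union of cycles, one of which contains $e$.
\end{proof}

\subsection{Magnitude homology}

The \textit{length} of a tuple of vertices is $L(x_0,\dots,x_k)=\sum_{t=1}^kd(x_{t-1},x_t)$. Let $\MC_{k,\ell}(G)$ be the free abelian group on the tuples $(x_0,\dots,x_k)$ of length $\ell$ whose consecutive entries are distinct; it is zero for $k<0$. We call these tuples \textit{generators}. The \textit{terms} of a chain are the generators occurring in it with non-zero coefficient. Each of the $k$ steps of a generator has length at least one, so $\MC_{k,\ell}(G)=0$ for $k>\ell$, and
\begin{equation}\label{eq:step}
d(x_{t-1},x_t)\le\ell-k+1\qquad(1\le t\le k).
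\end{equation}

For $0<t<k$, the entry $x_t$ of a generator $\sigma$ is \textit{smooth} if
\[
d(x_{t-1},x_{t+1})=d(x_{t-1},x_t)+d(x_t,x_{t+1}),
\]
and \textit{singular} otherwise. Let $\del_t\sigma$ be the tuple $\sigma$ with $x_t$ deleted if $x_t$ is smooth, and zero otherwise. The homology of $\MC_{*,\ell}(G)$ with respect to $\del=\sum_{t=1}^{k-1}(-1)^t\del_t$ is $\MH_{*,\ell}(G)$. The generators with $x_0=x$ span a subcomplex $\MC^x_{*,\ell}(G)$ with homology $\MH^x_{*,\ell}(G)$, and $\MH_{k,\ell}(G)=\bigoplus_x\MH^x_{k,\ell}(G)$. Likewise, magnitude homology is the direct sum of the contributions of the connected components. To avoid confusion with cycles of $G$, we call elements of $\ker\del$ \textit{homology cycles}.

\section{Girth and magnitude homology}\label{sec:girth}

\subsection{Computation near the diagonal}

Throughout this subsection we fix a vertex $x$ and integers $j\ge0$ and $\ell>j$, and we assume
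\[
\gir_x(G)\ge2j+5.
\]

\begin{lem}\label{lem:geod}
Let $e=\{u,v\}$ be an edge containing $x$, and let $z$ be a vertex with $d(u,z)\le d(v,z)$ and $d(u,z)\le j+1$. Then $u$ is the second vertex of every geodesic from $v$ to $z$.
\end{lem}

\begin{proof}
A geodesic from $u$ to $z$ does not visit $v$, since $d(u,z)\le d(v,z)$. A geodesic from $v$ to $z$ with second vertex other than $u$ would not traverse $e$ either. These two geodesics and $e$ would form a closed walk traversing $e$ exactly once, of length at most $(j+1)+(j+2)+1<\gir_x(G)\le\gir_e(G)$. This contradicts Lemma~\ref{lem:odd}.
\end{proof}

\begin{df}
For $0\le m\le k$, a generator $(x_0,\dots,x_k)$ of $\MC^x_{k,\ell}(G)$ is \textit{$m$-alternating} if $(x_0,\dots,x_m)$ is an initial segment of $(x,y,x,y,\dots)$ for some neighbor $y$ of $x$. A chain is \textit{$m$-alternating} if all its terms are. In particular, every chain is $0$-alternating.
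\end{df}

Let $\sigma=(x_0,\dots,x_k)$ be $m$-alternating with $1\le m<k$. For $0<t<m$ the entry $x_t$ is singular, because $x_{t-1}=x_{t+1}$. For $t>m$, deleting $x_t$ does not change $(x_0,\dots,x_m)$. Therefore
\begin{equation}\label{eq:bd}
\del\sigma=(-1)^m\del_m\sigma+(\text{an $m$-alternating chain}).
\end{equation}

\begin{prop}\label{prop:key}
Let $k=\ell-j$ and $0\le m<k$. Every $m$-alternating homology cycle $\gamma\in\MC^x_{k,\ell}(G)$ is homologous to an $(m+1)$-alternating one.
\end{prop}

\begin{proof}
By~\eqref{eq:step}, every step of every term of $\gamma$ has length at most $j+1$.

\smallskip
\textit{Step 1. If $m\ge1$, then $x_m$ is singular in every term $\sigma=(x_0,\dots,x_k)$ of $\gamma$.}
Suppose that $x_m$ is smooth. Then $\del_m\sigma$ is not $m$-alternating, since its $m$-th step has length at least two. By~\eqref{eq:bd} and $\del\gamma=0$, it must cancel against $\del_m\sigma'$ for another term $\sigma'$ of $\gamma$. Thus $\sigma'$ is obtained from $\sigma$ by replacing $x_m$ with a smooth entry $x_m'\neq x_m$. If $m\ge2$, this is impossible because $x_m'=x_{m-2}=x_m$. If $m=1$, then $x_1'$ is the second vertex of a geodesic from $x$ to $x_2$, and Lemma~\ref{lem:geod} with $(u,v,z)=(x_1,x,x_2)$ gives $x_1'=x_1$, again a contradiction.

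\smallskip
\textit{Step 2. Every term $\sigma=(x_0,\dots,x_k)$ of $\gamma$ is an $(m+1)$-alternating chain modulo boundaries.}
Let $w$ be the second vertex of a geodesic from $x_m$ to $x_{m+1}$. If $m\ge1$, then Step~1 gives
\[
d(x_{m-1},x_{m+1})\le d(x_m,x_{m+1})\le j+1,
\]
and $\{x_{m-1},x_m\}$ is an edge containing $x$. Hence $w=x_{m-1}$ by Lemma~\ref{lem:geod}. So, for every $m\ge0$, the tuple $(x_0,\dots,x_m,w)$ goes back and forth along one edge. If $w=x_{m+1}$, then $\sigma$ is already $(m+1)$-alternating. Otherwise
\[
\sigma^+=(x_0,\dots,x_m,w,x_{m+1},\dots,x_k)
\]
is an $(m+1)$-alternating generator of $\MC^x_{k+1,\ell}(G)$ with $\del_{m+1}\sigma^+=\sigma$. By~\eqref{eq:bd} applied to $\sigma^+$, the chain $\sigma+(-1)^m\del\sigma^+$ is $(m+1)$-alternating.

\smallskip
Summing over the terms of $\gamma$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanish}]
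Let $0\le j\le i$ and $k=\ell-j$. If $k\le0$, then $\MC^x_{k,\ell}(G)=0$, so assume $k\ge1$. Applying Proposition~\ref{prop:key} for $m=0,\dots,k-1$, we see that every class in $\MH^x_{k,\ell}(G)$ is represented by a $k$-alternating chain. A $k$-alternating tuple $(x_0,\dots,x_k)$ has length $k$. If $j\ge1$, there is thus no such generator, and $\MH^x_{k,\ell}(G)=0$. If $j=0$, there is exactly one for each neighbor of $x$. These are homology cycles, since they have no smooth entry, and they are independent in homology, since $\MC^x_{\ell+1,\ell}(G)=0$.
\end{proof}

\subsection{An obstruction to diagonality}

The cocycle below is an ordinary simplicial coboundary. It is useful because the magnitude complex is a graded piece of the filtration of tuples by length, a point of view found in~\cite{HW} and developed in~\cite{A}.

\begin{proof}[Proof of Theorem~\ref{thm:nonvanish}]
We may assume that $G$ is connected. Put $\ell=\lceil g/2\rceil\ge3$, and let $C=(v_0,v_1,\dots,v_g=v_0)$ be a shortest cycle through $e=\{v_0,v_1\}$. The path $C-e$ is a geodesic of $G-e$. Hence, in a geodesic of $G$ between two vertices of $C$, the at most two portions left after removing $e$ can be replaced by subpaths of $C-e$ without increasing the length. Thus distances in $C$ agree with distances in $G$.

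For each ordered pair of vertices $(a,b)$, choose a geodesic from $a$ to $b$, taking it inside $C$ when $a,b\in C$. Let $\eps(a,b)\in\Z/2$ be the number of times it traverses $e$, and for any three vertices set
\[
\varphi(a,b,c)=\eps(a,b)+\eps(b,c)+\eps(a,c)\in\Z/2.
\]
The three geodesics form a closed walk of length at most $2L(a,b,c)$. Since $2(\ell-1)<g$, Lemma~\ref{lem:odd} shows that $\varphi$ vanishes on triples of length less than $\ell$.

Let $\sigma$ be a generator of $\MC_{3,\ell}(G)$. The values of $\varphi$ on the four triples obtained by deleting an entry of $\sigma$ add up to zero, as each $\eps$-term occurs twice. The triples omitted from $\del\sigma$ have length less than $\ell$, so $\varphi(\del\sigma)=0$. Therefore $\varphi$ induces a homomorphism $\MH_{2,\ell}(G)\to\Z/2$.

Put $z=v_\ell$. If $g=2\ell-1$, then $d(v_0,z)=d(v_1,z)=\ell-1$, so $\gamma=(v_0,v_1,z)$ is a homology cycle of length $\ell$. The three geodesics in $\varphi(\gamma)$ cover each edge of $C$ once. If $g=2\ell$, then
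\[
\gamma=(v_0,v_1,z)-(v_0,v_{g-1},z)
\]
is a homology cycle of length $\ell$, since both tuples have boundary $-(v_0,z)$. In $\varphi(\gamma)$ the two terms $\eps(v_0,z)$ cancel, and the other four geodesics cover each edge of $C$ once. In both cases $\varphi(\gamma)=1$, so $[\gamma]\neq0$.
\end{proof}

\section{Magnitude homology of random graphs}\label{sec:random}

Let $N_r$ be the number of cycles of length $r$ in $G_{n,p}$. Counting the possible cycles gives
\begin{equation}\label{eq:cycles}
\E N_r\le\frac{(np)^r}{2r}.
\end{equation}

\subsection{The phase transition}

We quote two results, both of which are also used in~\cite{AHK}.

\begin{lem}[{\cite[Corollary~4.9]{B}}]\label{lem:poisson}
For $p=c/n$ and fixed $m$, the variables $N_3,\dots,N_m$ converge jointly in distribution to independent Poisson variables with means $c^r/(2r)$, $3\le r\le m$.
\end{lem}

\begin{lem}[{\cite[Examples~2.5 and~5.4, Theorem~6.6]{HW}}]\label{lem:HW}
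The cycle graphs of lengths three and four are diagonal. The union of two connected diagonal graphs having exactly one vertex in common is diagonal.
\end{lem}

The following first moment estimate is also classical (see~\cite[Chapter~5]{JLR}).

\begin{lem}\label{lem:two}
Let $p=c/n$ and fix $m$. Then a.a.s.\ no connected subgraph of $G_{n,p}$ with at most $m$ vertices contains two distinct cycles. If $c<1$, this holds with no bound on the number of vertices.
\end{lem}

\begin{proof}
A minimal connected graph with two distinct cycles is a theta graph, or two cycles sharing one vertex, or two disjoint cycles joined by a path. In each case it consists of a path through all its vertices and two further edges, one at each end of the path. The expected number of such subgraphs with $s$ vertices is at most $n^ss^2p^{s+1}=s^2c^{s+1}/n$. The sum over $s\le m$ is $O(1/n)$, and so is the sum over all $s$ when $c<1$.
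\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:phase}]
(1) By~\eqref{eq:cycles}, the expected number of cycles tends to zero. Hence $G_{n,p}$ is a.a.s.\ a forest, and Corollary~\ref{cor:global} applies.

\smallskip
(2) Let $q_n$ be the probability that $G_{n,p}$ is diagonal. For $5\le m\le\infty$ put $\lambda_m=\sum_{r=5}^mc^r/(2r)$. For finite $m$, let $F_m$ be the event $N_5=\dots=N_m=0$, so that $\P(F_m)\to e^{-\lambda_m}$ by Lemma~\ref{lem:poisson}.

By Lemma~\ref{lem:two}, a.a.s.\ no edge lies both on a cycle of length in $[5,m]$ and on a cycle of length at most four. When this holds and $F_m$ fails, some edge has local girth in $[5,m]$, and $G_{n,p}$ is non-diagonal by Theorem~\ref{thm:nonvanish}. Thus $q_n\le\P(F_m)+o(1)$, and letting $m\to\infty$ yields
\[
\limsup_{n\to\infty}q_n\le e^{-\lambda_\infty}.
\]
This settles the case $c\ge1$, in which $\lambda_\infty=\infty$.

Let $c<1$. By Lemma~\ref{lem:two}, a.a.s.\ each component contains at most one cycle. If in addition no cycle has length at least five, then each component is built from a vertex, a triangle, or a square by successively attaching pendant edges, and is diagonal by Lemma~\ref{lem:HW}. Using~\eqref{eq:cycles}, we obtain
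\[
q_n\ge\P(F_m)-\sum_{r>m}\E N_r-o(1)\ge e^{-\lambda_m}-(\lambda_\infty-\lambda_m)-o(1).
\]
Letting $m\to\infty$ gives $q_n\to e^{-\lambda_\infty}$. The stated formula follows from
\[
\lambda_\infty=-\frac12\log(1-c)-\frac c2-\frac{c^2}4-\frac{c^3}6-\frac{c^4}8.
\]

\smallskip
(3) Let $Y$ be the number of edges with local girth $3$, $4$, or $\infty$. The edges with infinite local girth form a forest, so there are fewer than $n$ of them. Since $np\to\infty$ and $n^2p^3\to0$, we get from~\eqref{eq:cycles}
\[
\E Y\le n+3\E N_3+4\E N_4\le n+(np)^3+(np)^4=o(n^2p).
\]
By Markov's inequality, $Y<n^2p/4$ a.a.s. By Chebyshev's inequality, the number of edges exceeds $n^2p/4$ a.a.s. Hence a.a.s.\ some edge has local girth in $[5,\infty)$, and Theorem~\ref{thm:nonvanish} applies.
\end{proof}

\subsection{The law of large numbers for the ranks}

\begin{proof}[Proof of Theorem~\ref{thm:lln}]
Write $G=G_{n,c/n}$, let $\Delta$ be its maximum degree, and let $B$ be the number of vertices $x$ with $\gir_x(G)\le2\ell+4$. By~\eqref{eq:cycles}, $\E B=O(1)$. At every other vertex, Theorem~\ref{thm:vanish} gives $\rk\MH^x_{k,\ell}(G)=\delta_{k,\ell}\deg x$. At any vertex, both of these numbers lie in $[0,(2\Delta)^\ell]$, because each generator of $\MC^x_{k,\ell}(G)$ arises by omitting interior entries from a walk of length $\ell$ starting at $x$. Therefore
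\[
\bigl|\rk\MH_{k,\ell}(G)-2\delta_{k,\ell}\#E(G)\bigr|\le B(2\Delta)^\ell.
\]
For $t=\lceil\log n\rceil$, the probability $\P(\Delta\ge t)\le nc^t/t!$ decays faster than any power of $n$. Consequently,
\[
\E\bigl[B(2\Delta)^\ell\bigr]\le(2t)^\ell\,\E B+n(2n)^\ell\,\P(\Delta\ge t)=o(n).
\]
Finally, $2\#E(G)/n\to c$ in $L^1$, since $\#E(G)$ has mean $c(n-1)/2$ and variance $O(n)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} Y.~Asao, Magnitude homology and path homology, \textit{Bull. Lond. Math. Soc.} \textbf{55} (2023).

\bibitem{AHK} Y.~Asao, Y.~Hiraoka, and S.~Kanazawa, Girth, magnitude homology and phase transition of diagonality, \textit{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{154} (2024); arXiv:2101.09044.

\bibitem{AW} Y.~Asao and S.~Wakatsuki, Minimal projective resolution and magnitude homology of geodetic metric spaces, arXiv:2408.12147.

\bibitem{B} B.~Bollob\'as, \textit{Random Graphs}, second edition, Cambridge University Press, 2001.

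\bibitem{Gu} Y.~Gu, Graph magnitude homology via algebraic Morse theory, arXiv:1809.07240.

\bibitem{HW} R.~Hepworth and S.~Willerton, Categorifying the magnitude of a graph, \textit{Homology Homotopy Appl.} \textbf{19} (2017), no.~2, 31--60; arXiv:1505.04125.

\bibitem{IM} S.~O.~Ivanov and L.~Mukoseev, On diagonal digraphs, Koszul algebras and triangulations of homology spheres, arXiv:2405.04748.

\bibitem{JLR} S.~Janson, T.~{\L}uczak, and A.~Ruci\'nski, \textit{Random Graphs}, Wiley, 2000.

\bibitem{L} T.~Leinster, The magnitude of metric spaces, \textit{Doc. Math.} \textbf{18} (2013), 857--905.

\bibitem{MNST} R.~Misawa, Y.~Nishimura, T.~Saito, and Y.~Tanaka, Combinatorial criteria for diagonality in magnitude homology, arXiv:2611.36993.

\bibitem{SS} R.~Sazdanovic and V.~Summers, Torsion in the magnitude homology of graphs, \textit{J. Homotopy Relat. Struct.} \textbf{16} (2021); arXiv:1912.13483.

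\bibitem{Sk} E.~Sk\"oldberg, Morse theory from an algebraic viewpoint, \textit{Trans. Amer. Math. Soc.} \textbf{358} (2006), 115--129.

\end{thebibliography}

\end{document}
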